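\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}

\title{Piercing boxes via First-Fit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a finite family of axis-parallel rectangles with packing number $\nu$ can be pierced by $O(\nu)$ points, a recent theorem of Zerbib. For boxes in $\mathbb R^d$ this gives $O(\nu(\log\nu)^{d-2})$ points, which implies the main theorem of Rao, Eom and Kim.

The new step is an elementary proof that the fractional piercing number of rectangles is at most $24\nu$. We peel the family greedily into layers of at most $3\nu$ rectangles and count the layers on a single horizontal line, where they behave like a First-Fit coloring of intervals.
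\end{abstract}

\section{Introduction}

Families of boxes in this note are finite and may have repeated members, and $\log$ with no subscript is the natural logarithm. Let $\cF$ be a finite family of nonempty sets. Its \emph{piercing number} $\tau(\cF)$ is the least number of points needed to meet all members. Its \emph{packing number} $\nu(\cF)$ is the largest number of pairwise disjoint members, and its \emph{depth} $\omega(\cF)$ is the largest number of members through one point. By a \emph{box} in $\mathbb R^d$ we mean a product of $d$ closed bounded intervals, any of which may be a single point. Boxes in the plane are called \emph{rectangles}.

Intervals satisfy $\tau=\nu$. For rectangles, Wegner~\cite{Weg} proposed the bound $\tau\le2\nu-1$, which is now known to fail~\cite{AGRR,Bal}, and Gy\'arf\'as and Lehel~\cite{GL} asked whether $\tau=O(\nu)$. Improving on K\'arolyi~\cite{Kar} and on Correa et al.~\cite{CFPS}, Rao, Eom and Kim~\cite[Theorem~1.1]{REK} proved that nonempty families of boxes in $\mathbb R^d$, $d\ge2$, satisfy
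\begin{equation}\label{eq:REK}
\tau\le C\nu\binom{\lfloor\log_2\nu\rfloor+d-2}{d-2}\bigl(\log\log(e^e+\nu)\bigr)\bigl(1+\log\log\log(e^e+\nu)\bigr)
\end{equation}
with an absolute constant $C$. Zerbib~\cite{Zer} then answered the planar question by showing that $\tau\le1.6\cdot10^{11}\nu$. We give a short proof of the following.

\begin{theorem}\label{thm:main}
For every integer $d\ge2$, every nonempty family $\cB$ of boxes in $\mathbb R^d$ satisfies
\[
\tau(\cB)\le10^5\,\nu(\cB)\binom{\lfloor\log_2\nu(\cB)\rfloor+d-2}{d-2}.
\]
\end{theorem}

The last two factors in \eqref{eq:REK} are at least $1$, so Theorem~\ref{thm:main} implies \eqref{eq:REK} with $C=10^5$. Apart from the constant, the statement already follows from \cite{Zer} and K\'arolyi's induction on the dimension. Our contribution is the proof, and above all the proof of the following inequality.

\begin{theorem}\label{thm:depth}
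Every family $\cR$ of rectangles satisfies $|\cR|\le24\,\nu(\cR)\,\omega(\cR)$.
\end{theorem}

With $29\,491\,200$ in place of $24$, this is the main step of \cite{Zer}. The proof there refines a hierarchical decomposition of Chalermsook and Walczak~\cite{CW}. It labels the rectangles by binary search, removes them scale by scale, spreads the weight of each rectangle over the scales, and samples twice. Fan and Kang~\cite{FK} reach the constant $1280$ by optimizing that scheme. They also report work on the constant by Keller and Zerbib~\cite{KZ} and Basu Roy~\cite{BR}, and on weights and colorings by Gajjala et al.~\cite{GKRR}; we know these three preprints only through their account.

Our proof of Theorem~\ref{thm:depth} uses no scales, no randomness and no analysis of crossing pairs. A greedy choice gives at most $3\nu$ rectangles that meet every horizontal section of every member. Removing such subfamilies repeatedly splits $\cR$ into layers, and the classical bound for First-Fit coloring of intervals shows that there are at most $8\omega$ layers.

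To pass to Theorem~\ref{thm:main} we follow the strategy of \cite{REK}, also used in \cite{Zer}: find $O(\nu)$ points that reduce the packing number by a constant factor. We replace the sampling computations of those papers by one application of the $\varepsilon$-net theorem to \emph{unions} of disjoint rectangles. That theorem and linear programming duality are the only results used without proof. In particular, the First-Fit bound is proved below.

\section{Preliminaries}

\subsection{Fractional piercing and \texorpdfstring{$\varepsilon$}{epsilon}-nets}

The \emph{fractional packing number} $\nu^*(\cF)$ is the largest total of nonnegative weights on the members of $\cF$ such that the members through any point weigh at most $1$ in total. The \emph{fractional piercing number} $\tau^*(\cF)$ is the least total of nonnegative weights on finitely many points such that every member contains weight at least $1$. Points lying in the same members are interchangeable, so these are dual finite linear programs with integer coefficients. Hence $\tau^*(\cF)=\nu^*(\cF)$, and both have rational optimal solutions.

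A collection $\cU$ of sets \emph{shatters} a finite set $Z$ if every subset of $Z$ equals $Z\cap U$ for some $U\in\cU$. The \emph{VC-dimension} of $\cU$ is the largest size of a shattered set. We use the $\varepsilon$-net theorem of Haussler and Welzl~\cite{HW}, with the bound of Blumer et al.~\cite{BEHW}.

\begin{theorem}\label{thm:net}
Let $\cU$ have VC-dimension at most $D$, where $D\ge1$. Let $\mu$ be a finitely supported probability measure on its ground set, and let $0<\varepsilon<1$. Then some set of at most $\lceil\frac{8D}{\varepsilon}\log_2\frac{13}{\varepsilon}\rceil$ points meets every $U\in\cU$ with $\mu(U)>\varepsilon$.
\end{theorem}

\subsection{A dimension-lifting lemma}

The reduction to the plane is K\'arolyi's argument~\cite{Kar}, as in \cite{REK}.

\begin{lemma}\label{lem:lift}
Suppose that all families of rectangles satisfy $\tau\le K\nu$. Let $d\ge2$ and $h\ge0$ be integers. Then every family $\cB$ of boxes in $\mathbb R^d$ with $\nu(\cB)<2^{h+1}$ satisfies $\tau(\cB)\le K\nu(\cB)\binom{h+d-2}{d-2}$.
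\end{lemma}

\begin{proof}
Use induction on $d+h$. We may assume that $d\ge3$ and $\nu=\nu(\cB)\ge1$. Take the least $t$ for which the boxes contained in $\{x_d\le t\}$ have packing number greater than $\nu/2$. The boxes contained in $\{x_d<t\}$ then have packing number at most $\nu/2$, and so do those contained in $\{x_d>t\}$. Both families are empty if $h=0$. All other boxes meet the hyperplane $x_d=t$, and two of them intersect exactly when their sections by it do. Therefore
\[
\tau(\cB)\le K\nu\binom{h+d-3}{d-3}+2\cdot K\frac{\nu}{2}\binom{h+d-3}{d-2}=K\nu\binom{h+d-2}{d-2}.\qedhere
\]
\end{proof}

\subsection{A lemma for intervals}

The next lemma is the known bound for First-Fit coloring of interval graphs. A linear bound was first proved by Kierstead~\cite{Kie}. The proof below is the column construction of Pemmaraju, Raman and Varadarajan~\cite{PRV}, with the constant $8$ as in \cite{NS}, recast as a game with coins.

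\begin{lemma}\label{lem:firstfit}
Let $\cI_1,\dots,\cI_m$ be nonempty finite families of closed bounded intervals such that, whenever $i<j$, every member of $\cI_j$ meets a member of $\cI_i$. If every point is covered by at most $\omega$ of the families, then $m\le8\omega$.
\end{lemma}

\begin{proof}
Place one player, with no coins, at each point that is an endpoint of some interval. Players will leave over time, and the \emph{neighbors} of a player are the nearest remaining players on her left and on her right. Round $t=1,2,\dots$ has two steps.
\begin{enumerate}
\item If $t\le m$, every remaining player covered by $\cI_t$ \emph{scores}: the bank gives four coins to her and one coin to each of her neighbors.
\item Every remaining player pays one coin to the bank, or leaves if she has none.
\end{enumerate}

We claim that for $t\le m$, every $I\in\cI_t\cup\dots\cup\cI_m$ contains a player who pays in round $t$. Choose $J\in\cI_t$ meeting $I$, possibly $J=I$. By induction on $t$, both $I$ and $J$ contain a remaining player at the start of round $t$. Since $I\cup J$ is an interval, some remaining player in $I$ lies in $J$ or has a neighbor in $J$. She receives a coin, which proves the claim.

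Only finitely many coins are issued, so there is a last round $T$ in which someone pays, and $T\ge m$ by the claim. Nobody has a coin after round $T$. Hence a player $p$ who pays in round $T$ has received exactly $T$ coins. At most $4\omega$ of them come from her own scores.

Divide the rounds $1,\dots,T$ into maximal blocks during which $p$ has the same left neighbor, or none. In a block of $b$ rounds this neighbor pays at most $b$ coins. She ends the block with no coins, because either she leaves or the block ends with round $T$. So she scores at most $b/4$ times in the block. Thus at most $T/4$ of the coins of $p$ come from scores of left neighbors, and the same holds on the right. We obtain $T\le4\omega+T/2$, so $m\le T\le8\omega$.
\end{proof}

\subsection{Two lemmas for rectangles}

A \emph{horizontal section} of a rectangle is a nonempty intersection of it with a horizontal line. The first lemma combines the usual greedy algorithm for intervals with the choice of a highest and a lowest rectangle, a device that also appears in \cite{CW,Zer}.

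\begin{lemma}\label{lem:layer}
Every family $\cR$ of rectangles has a subfamily $\cA$ with $|\cA|\le3\nu(\cR)$ such that every horizontal section of every member of $\cR$ meets a member of $\cA$.
\end{lemma}

\begin{proof}
Use induction on $\nu(\cR)$, the empty family being trivial. Choose $S\in\cR$ whose right side is leftmost, and let $L$ be the vertical line through that side. Every member that meets $S$ meets $S\cap L$. Among these members, which include $S$, let $S^+$ have the highest top and $S^-$ the lowest bottom. Then $S^-\cup S\cup S^+$ covers $L$ from the bottom of $S^-$ to the top of $S^+$. Every horizontal section of a member that meets $S$ has a point on this part of $L$.

The members disjoint from $S$ have packing number at most $\nu(\cR)-1$. Apply the induction hypothesis to them, and add $S^-$, $S$ and $S^+$ to the resulting subfamily.
\end{proof}

The second lemma uses a variant of the left-to-right counting in \cite[Lemma~2.5]{REK} and \cite[Lemma~11]{Zer}.

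\begin{lemma}\label{lem:vc}
For every integer $k\ge1$, the collection $\cU_k$ of all unions of at most $k$ pairwise disjoint rectangles has VC-dimension less than $30k$.
\end{lemma}

\begin{proof}
Let $Z$ be a set of $30k$ points, ordered from left to right with ties broken arbitrarily. We count the sets $Z\cap U$ with $U\in\cU_k$. We may assume that each rectangle of $U$ meets $Z$ and is the bounding box of its points in $Z$. Among these points mark the first, the last, a highest and a lowest one, allowing coincidences. The rectangle is determined by its marked points. Over all the rectangles, the marks of each of the four kinds form a subset of $Z$ of size at most $k$, and there are at most $\sum_{i\le k}\binom{30k}{i}\le(30e)^k$ such subsets.

Fix the four subsets, and assign the marked points to their rectangles in order. A first point opens a new rectangle. Any other marked point $p$ belongs to an \emph{open} rectangle, one whose first point has been assigned and whose last point has not. The open rectangles all meet the vertical line through $p$, so their projections on the $y$-axis are disjoint. Hence, among the first points of the open rectangles, the one in the rectangle of $p$ is the nearest to $p$ in height either from above or from below. This leaves at most two choices for each of at most $3k$ points.

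The number of sets $Z\cap U$ is therefore at most $2^{3k}(30e)^{4k}<(8\cdot90^4)^k<2^{30k}$, so $Z$ is not shattered.
\end{proof}

\section{Piercing boxes}

By Lemma~\ref{lem:lift} with $h=\lfloor\log_2\nu(\cB)\rfloor$, Theorem~\ref{thm:main} follows from its planar case.

\begin{theorem}\label{thm:plane}
Every family $\cR$ of rectangles satisfies $\tau(\cR)\le10^5\nu(\cR)$.
\end{theorem}

We first bound the fractional piercing number and then round it.

\subsection{Bounding the fractional piercing number}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Assume that $\cR$ is nonempty. Apply Lemma~\ref{lem:layer} to $\cR$ to obtain $\cA_1$, then to $\cR\setminus\cA_1$ to obtain $\cA_2$, and so on. This partitions $\cR$ into nonempty layers $\cA_1,\dots,\cA_m$, each with at most $3\nu(\cR)$ members. For $i<j$, every horizontal section of a member of $\cA_j$ meets a member of $\cA_i$.

Take a horizontal line that meets a member of $\cA_m$, and let $\cI_t$ consist of the sections of the members of $\cA_t$ by this line. These families satisfy the hypotheses of Lemma~\ref{lem:firstfit} with $\omega=\omega(\cR)$. Hence $m\le8\omega(\cR)$, and $|\cR|\le3\nu(\cR)\,m\le24\,\nu(\cR)\,\omega(\cR)$.
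\end{proof}

\begin{corollary}\label{cor:frac}
Every family $\cR$ of rectangles satisfies $\tau^*(\cR)\le24\nu(\cR)$.
\end{corollary}

\begin{proof}
Write the weights of an optimal fractional packing as $n_R/q$, with integers $n_R\ge0$ and $q\ge1$. Taking $n_R$ copies of each $R\in\cR$ gives $q\tau^*(\cR)$ rectangles with depth at most $q$ and packing number at most $\nu(\cR)$. Now apply Theorem~\ref{thm:depth} and divide by $q$.
\end{proof}

\subsection{The planar bound}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Use induction on $\nu=\nu(\cR)$, the case $\nu=0$ being trivial. By Corollary~\ref{cor:frac}, an optimal fractional piercing, scaled to total weight $1$, is a finitely supported probability measure $\mu$ with $\mu(R)\ge1/(24\nu)$ for all $R\in\cR$.

Put $k=\lceil\nu/3\rceil$ and $\varepsilon=k/(25\nu)$, so that $1/75\le\varepsilon<1$. Every union of $k$ pairwise disjoint members of $\cR$ belongs to $\cU_k$ and has measure greater than $\varepsilon$. By Theorem~\ref{thm:net} and Lemma~\ref{lem:vc}, all these unions are met by a set $N$ with
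\[
|N|\le\left\lceil\frac{240k}{\varepsilon}\log_2\frac{13}{\varepsilon}\right\rceil\le\lceil6000\,\nu\log_2 975\rceil\le60000\,\nu.
\]
The members of $\cR$ that miss $N$ thus have packing number at most $k-1<\nu/3$. By induction,
\[
\tau(\cR)\le60000\,\nu+10^5\,\nu/3\le10^5\,\nu.\qedhere
\]
\end{proof}

\section{Remark}

In Lemma~\ref{lem:firstfit}, replace each $\cI_t$ by the connected components of its union, and present these intervals in order of increasing $t$. First-Fit, which gives each interval the least color not used on an earlier interval meeting it, then assigns color $t$ to the components from $\cI_t$. So if First-Fit uses at most $c\,\omega$ colors on all families of intervals of depth $\omega$, the argument above gives $\tau^*\le3c\,\nu$ for rectangles. The value $c=3+2\sqrt2$ announced in \cite{FF} would lower $24$ to less than $17.5$. In the other direction, the constant cannot be less than $5/2$~\cite{Bal}. We have not tried to optimize the constant $10^5$.

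Lemma~\ref{lem:layer} bounds the size of a layer but not the overlaps within it. The argument as it stands therefore does not give the linear coloring bound of \cite{GKRR}.

\section*{Use of generative AI}

This note, including its proofs, was produced by an AI system (Claude, Anthropic). It has not been refereed.

\begin{thebibliography}{99}
\small

\bibitem{AGRR} D.~Ajwani, R.~Gajjala, R.~Raman, and S.~Ray. Counterexamples to Wegner's conjecture for rectangles. arXiv:2606.17854, 2026.

\bibitem{Bal} A.~K. Bal. A 64-rectangle counterexample to Wegner's conjecture and LP gaps up to $5/2$. arXiv:2607.11318, 2026.

\bibitem{BR} A.~Basu Roy. Coloring rectangles. Preprint, Hexagon 2612.07575, 2026.

\bibitem{BEHW} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM}, 36:929--965, 1989.

\bibitem{CW} P.~Chalermsook and B.~Walczak. Coloring and maximum weight independent set of rectangles. In \emph{Proc. SODA}, pages 860--868, 2021.

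\bibitem{CFPS} J.~Correa, L.~Feuilloley, P.~P\'erez-Lantero, and J.~A. Soto. Independent and hitting sets of rectangles intersecting a diagonal line: algorithms and complexity. \emph{Discrete Comput. Geom.}, 53:344--365, 2015.

\bibitem{FK} C.~Fan and M.~Kang. A constant approximation in deterministic $O(n\log n)$ time for maximum independent set of rectangles. arXiv:2612.44760.

\bibitem{FF} First-Fit uses fewer than $(3+2\sqrt2)\omega$ colors on nonempty interval graphs. Preprint, arXiv:2612.35875, 2026.

\bibitem{GKRR} R.~Gajjala, A.~Khan, R.~Raman, and S.~Ray. A $(2+\varepsilon)$-approximation for weighted rectangle packing and a linear bound for coloring rectangles. Preprint, Hexagon 2612.01383, 2026.

\bibitem{GL} A.~Gy\'arf\'as and J.~Lehel. Covering and coloring problems for relatives of intervals. \emph{Discrete Math.}, 55:167--180, 1985.

\bibitem{HW} D.~Haussler and E.~Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2:127--151, 1987.

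\bibitem{Kar} G.~K\'arolyi. On point covers of parallel rectangles. \emph{Period. Math. Hungar.}, 23:105--107, 1991.

\bibitem{KZ} C.~Keller and S.~Zerbib. A tight $(p,2)$-theorem for axis-parallel boxes. Preprint, Hexagon 2612.03695, 2026.

\bibitem{Kie} H.~A. Kierstead. The linearity of first-fit coloring of interval graphs. \emph{SIAM J. Discrete Math.}, 1:526--530, 1988.

\bibitem{NS} N.~S. Narayanaswamy and R.~Subhash Babu. A note on first-fit coloring of interval graphs. \emph{Order}, 25:49--53, 2008.

\bibitem{PRV} S.~V. Pemmaraju, R.~Raman, and K.~Varadarajan. Buffer minimization using max-coloring. In \emph{Proc. SODA}, pages 562--571, 2004.

\bibitem{REK} W.~Rao, T.~Eom, and M.~Kim. Piercing boxes and products of trees. arXiv:2610.16703, 2026.

\bibitem{Weg} G.~Wegner. \"Uber eine kombinatorisch-geometrische Frage von Hadwiger und Debrunner. \emph{Israel J. Math.}, 3:187--198, 1965.

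\bibitem{Zer} S.~Zerbib. A linear bound for piercing axis-parallel rectangles. arXiv:2612.25000, 2026.

\end{thebibliography}

\end{document}
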